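\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\mla}{\mathrm{MLA}}
\newcommand{\reg}{\operatorname{Reg}_T}

\title{A Short Regret Analysis for Multi-Armed Bandits\\ With Surrogate Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multi-armed bandit (MAB) problem, biased predictions of the rewards can lower the regret, provided that they are correlated with the rewards. Ji, Pan, Zhu and Lei proved this for their MLA-UCB algorithm under a Gaussian model with unknown means and covariances. Their regret bound consists of an explicit logarithmic term and a remainder of order $(\log T)^{5/6}$. We give a short, self-contained proof of this theorem, for the same algorithm and under the same assumptions. Instead of classifying the rounds in which a suboptimal arm is chosen, we bound the probability that the arm is pulled more than $n$ times by a single comparison of indices, and sum over $n$. The argument has no tolerance parameter to optimize, and it improves the remainder to $O(\sqrt{\log T})$.
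\end{abstract}

\section{Introduction}

A decision maker facing a multi-armed bandit (MAB) problem often has a model that predicts the reward of each unit. The predictions, called \emph{surrogate rewards}, can be computed for past units as well as for those arriving online. Their means may say nothing about which arm is best. Their correlation with the true rewards is useful nonetheless, because it allows part of the noise to be regressed away.

Ji, Pan, Zhu and Lei \cite{ji} turned this observation into the Machine Learning-Assisted Upper Confidence Bound (MLA-UCB) algorithm. Their main theorem \cite[Theorem 1]{ji} shows that, with Gaussian data and enough offline surrogates, the variance $\sigma_k^2$ in the classical regret constant is essentially replaced by $(1-\rho_k^2)\sigma_k^2$, where $\rho_k$ is the correlation between reward and surrogate.

The proof in \cite{ji} adapts that of Cowan, Honda and Katehakis \cite{cowan}. It fixes a tolerance $\epsilon$, sorts the rounds into four classes according to the behavior of the estimated mean, two estimated variances and a leverage factor, and bounds each class separately. The tolerance costs $O(\epsilon\log T+\epsilon^{-2}\sqrt{\log T})$, and balancing the two terms produces the exponent $5/6$. This paper shows that neither the classification nor the balancing is needed.

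\subsection{Main contributions}

We prove \cite[Theorem 1]{ji} in full, with the remainder $O((\log T)^{5/6})$ replaced by $O(\sqrt{\log T})$. The proof uses only basic properties of Gaussian vectors, and it is simpler than the original in three respects.

First, we use the dynamics of the algorithm only once. The $(n+1)$-st pull of an arm takes place between rounds $n$ and $T$, and the indices increase with time. That pull therefore forces the index of the arm \emph{at time $T$} to be at least as large as some index of the best arm \emph{at time $n$} (Lemma~\ref{lem:pull}). This comparison replaces the four classes of rounds. It also lets us separate the two arms by a different threshold for each $n$, which is why the remainder improves.

Second, the only probabilistic input to the regret analysis is one lower and one upper tail bound for the index (Proposition~\ref{prop:tails}). Both are read off from a representation of the index as a sum of two Student confidence bounds (Proposition~\ref{prop:index}). We need no distributional result for the mean estimator on its own.

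Third, a one-line bound on the Student tail controls both the quantile in the algorithm and the leverage factor. It replaces the use in \cite{ji} of Mills' inequality with a ratio of Gamma functions, and of a fourth-moment estimate with a case distinction. The expansion of the logarithm that \cite{ji} imports from \cite{cowan} gives way to the convexity of the exponential.

\subsection{Related works}

The model, the algorithm and the leading term of the bound are due to \cite{ji}. We also keep two ideas from their proof, and derive both from scratch: splitting the estimation error into two parts that are studentized separately, and the Gaussian shift inequality \eqref{eq:shift}. The regression calculation behind the first idea is classical in the theory of control variates \cite{nelson}. The lower bound and the batched extension in \cite{ji} are separate results, which we do not revisit.

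Bounding the tail of the number of pulls through the monotonicity of the index in time is an idea of Audibert, Munos and Szepesv\'ari \cite{ams}, who used it to study deviations of the regret; see also \cite{salomon}. Lemma~\ref{lem:pull} is a variant of their argument. What we add is its use for the sharp constant in the expected regret of MLA-UCB, with a threshold that moves with the number of pulls. For Gaussian bandits with unknown variances and no surrogates, the optimal constant was identified in \cite{bk}, and the index policy of \cite{cowan} attains it with a remainder of order $(\log T)^{3/4}\log\log T$.

Bandits with control variates of known mean are studied in \cite{verma,verma2}, and Gaussian process analogues of the surrogate model in \cite{chen,huang}. Krishnamurthy \cite{krishnamurthy} sketches how logarithmic regret for surrogate-assisted algorithms follows from a time-uniform concentration inequality. We know of no proof of the sharp bound for MLA-UCB other than the one in \cite{ji}.

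\section{Preliminaries}

\subsection{Standard MAB setting}

There are $K\ge2$ arms, with mean rewards $\mu_1,\dots,\mu_K$ and a unique best arm $k^\star$. Write $\mu^\star=\mu_{k^\star}$ and $\Delta_k=\mu^\star-\mu_k$. Let $A_t$ be the arm chosen in round $t$, and let $n_{k,t}$ count the pulls of arm $k$ before that round. The regret after $T$ rounds is
\begin{equation}\label{eq:regret}
\reg=\sum_{t=1}^T(\mu^\star-\mu_{A_t})=\sum_{k\ne k^\star}\Delta_k\,n_{k,T+1}.
\end{equation}

\subsection{Gaussian surrogate rewards}

The $s$-th pull of arm $k$ reveals a reward $R_{k,s}$ and a surrogate $\hat R_{k,s}$. As usual \cite{ls}, we regard these pairs as drawn in advance for all $s\ge1$. They are independent, with
\begin{equation}\label{eq:model}
\begin{pmatrix}R_{k,s}\\ \hat R_{k,s}\end{pmatrix}\sim
\N\left(\begin{pmatrix}\mu_k\\ \tilde\mu_k\end{pmatrix},
\begin{pmatrix}\sigma_k^2&\rho_k\sigma_k\tilde\sigma_k\\ \rho_k\sigma_k\tilde\sigma_k&\tilde\sigma_k^2\end{pmatrix}\right),
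\qquad \sigma_k,\tilde\sigma_k>0,\quad |\rho_k|<1.
\end{equation}
Before the first round, the decision maker also sees $N_k$ offline surrogates $\hat R^\off_{k,1},\dots,\hat R^\off_{k,N_k}$. These are i.i.d.\ $\N(\tilde\mu_k,\tilde\sigma_k^2)$ and independent of the online pairs. All parameters in \eqref{eq:model} are unknown.

We set $\eta_k=\sqrt{1-\rho_k^2}$, and write $q_d(\alpha)$ for the $1-\alpha$ quantile of Student's $t$-distribution with $d$ degrees of freedom. The letter $G$ denotes a standard normal variable, $\Phi$ its distribution function, and $W_d$ a variable independent of $G$ with $dW_d^2\sim\chi^2_d$ and $W_d\ge0$.

\section{MLA-UCB: index and regret analysis}

\subsection{Mean estimator and algorithm}

Fix an arm $k$ and a sample size $n\ge4$. Let $\E_{k,n}[R]$ and $\E_{k,n}[\hat R]$ be the averages of the first $n$ online rewards and surrogates. Let $\E^\all_{k,n}[\hat R]$ be the average of these $n$ surrogates together with the $N_k$ offline ones. In the least squares regression of $R_{k,s}$ on $(1,\hat R_{k,s})$, $s\le n$, denote the slope by $\hat\beta_{k,n}$ and the residual sum of squares by $(n-2)\hat\sigma^2_{\epsilon,k,n}$. Let $\hat\sigma^2_{R,k,n}$ be the unbiased sample variance of the $n$ rewards. The mean estimator and the leverage factor of \cite{ji} are
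\[
\hat\mu^\mla_{k,n}=\E_{k,n}[R]-\hat\beta_{k,n}D_{k,n},\qquad
Z_{k,n}=1+\frac{nD_{k,n}^2}{\sum_{s=1}^n(\hat R_{k,s}-\E_{k,n}[\hat R])^2},
\]
where $D_{k,n}=\E_{k,n}[\hat R]-\E^\all_{k,n}[\hat R]$.\footnote{In \cite{ji}, the estimator is first written with $D_{k,n}$ expanded as $N_k/(n+N_k)$ times the difference between the online and offline surrogate means. The form used here also makes sense when $N_k=0$.} For $t\ge4$, define the level $\alpha_t=1/(2t\sqrt{\log t})$ and the index
\begin{equation}\label{eq:index}
U_{k,n}(t)=\hat\mu^\mla_{k,n}+q_{n-2}(\alpha_t)\left(\frac{\hat\sigma_{R,k,n}}{\sqrt{n+N_k}}+\hat\sigma_{\epsilon,k,n}\sqrt{\frac{Z_{k,n}}{n}}\right).
\end{equation}
Since $\alpha_t$ decreases, $U_{k,n}(t)$ is nondecreasing in $t$.

\begin{algorithm}[ht]
\caption{MLA-UCB \cite{ji}}\label{alg}
In rounds $1,\dots,4K$, sample every arm four times.\\
In each round $t>4K$, choose $A_t\in\arg\max_k U_{k,n_{k,t}}(t)$.
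\end{algorithm}

\subsection{Distribution of the index}

The index is a weighted sum of two Student confidence bounds. They are dependent, but we never need their joint law.

\begin{proposition}\label{prop:index}
Fix $k$ and $n\ge4$, and write $q=q_{n-2}(\alpha_t)$ and $Z=Z_{k,n}$. Then
\begin{equation}\label{eq:rep}
\frac{U_{k,n}(t)-\mu_k}{\sigma_k}=\frac{|\rho_k|G_1+qV_1}{\sqrt{n+N_k}}+\eta_k\sqrt{\frac Zn}\,(G_2+qV_2),
\end{equation}
where $(G_1,V_1)$ has the law of $(G,W_{n-1})$, and $(G_2,V_2)$ has the law of $(G,W_{n-2})$ and is independent of $Z$. Moreover,
\begin{equation}\label{eq:Z}
\P(Z>z)\le z^{-(n-1)/2},\qquad z\ge1.
\end{equation}
\end{proposition}

The representation gives a tail bound in each direction. We will apply the first to the best arm and the second to the other arms.

\begin{proposition}\label{prop:tails}
Fix $k$ and $t\ge4$.
\begin{enumerate}
\item[(a)] For every $h>0$,
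\[
\P\Big(\inf_{n\ge4}U_{k,n}(t)<\mu_k-h\Big)\le\frac{32\sigma_k^2}{h^2}\,\alpha_t.
\]
\item[(b)] Let $n\ge4$ and $w=\sigma_kq_{n-2}(\alpha_t)\big(1/\sqrt{n+N_k}+\eta_k/\sqrt n\big)$. For every $\epsilon\in(0,1]$,
\[
\P\big(U_{k,n}(t)>\mu_k+w+3\epsilon(\sigma_k+w)\big)\le4e^{-(n-2)\epsilon^2/2}.
\]
\end{enumerate}
\end{proposition}

\subsection{Regret analysis}

The next lemma is deterministic, and it is all that we use about the sampling rule.

\begin{lemma}\label{lem:pull}
Let $n\ge4$. If Algorithm~\ref{alg} pulls arm $k$ more than $n$ times in the first $T$ rounds, then
\[
U_{k,n}(T)\ge\inf_{i\ge4}U_{k^\star,i}(n).
\]
\end{lemma}

Combining it with Proposition~\ref{prop:tails} yields the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:model} and let $T\ge4K$. Suppose that for each $k\ne k^\star$ there is $\delta_k\in(0,1)$ with
\begin{equation}\label{eq:N}
N_k\ge\frac1{\delta_k}\left(\frac{2\log T}{\log\big(1+\frac{\Delta_k^2}{24\sigma_k^2}\big)}+3\right).
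\end{equation}
Then Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:main}
\E[\reg]\le\sum_{k\ne k^\star}\frac{2\Delta_k\log T}{\log\Big(1+\frac{\Delta_k^2}{\sigma_k^2(\sqrt{1-\rho_k^2}+\sqrt{\delta_k})^2}\Big)}+\sum_{k\ne k^\star}C_k\Delta_k\sqrt{\log T},
\end{equation}
where $C_k$ depends only on $\Delta_k/\sigma_k$ and $\Delta_k/\sigma_{k^\star}$.
\end{theorem}

The hypotheses and the leading term are those of \cite[Theorem 1]{ji}. As $\sqrt{\log T}\le(\log T)^{5/6}$, that theorem follows. The constants $C_k$ are uniform in the correlations, the $\delta_k$ and the offline sample sizes, and nothing is assumed about $N_{k^\star}$.

\begin{corollary}\label{cor}
Fix an instance of \eqref{eq:model} and let $N_{\min}=\min_{k\ne k^\star}N_k$. If $N_{\min}/\log T\to\infty$, then
\[
\E[\reg]\le\sum_{k\ne k^\star}\frac{2\Delta_k\log T}{\log\Big(1+\frac{\Delta_k^2}{\sigma_k^2(1-\rho_k^2)}\Big)}+O\left(\sqrt{\log T}+\frac{(\log T)^{3/2}}{\sqrt{N_{\min}}}\right).
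\]
\end{corollary}

Two regimes are worth noting.
\begin{enumerate}
\item When $N_{\min}=\Omega((\log T)^{4/3})$, the remainder is $O((\log T)^{5/6})$, and we recover \cite[Corollary 1]{ji}. The leading term agrees with the lower bound in \cite[Theorem 2]{ji}.
\item When $N_{\min}=\Omega((\log T)^2)$, the remainder is $O(\sqrt{\log T})$. If all correlations vanish, the bound then has the same leading term as the one proved in \cite{cowan} for their policy, and a remainder of smaller order.
\end{enumerate}

\section{Conclusion}

The regret bound for MLA-UCB follows from one comparison of indices and two tail bounds. Counting pulls instead of rounds shortens the proof and reduces the remainder to $O(\sqrt{\log T})$. We have not shown that this order is attained by the algorithm, and we leave that question open.

\begin{thebibliography}{99}

\bibitem{ams} J.-Y. Audibert, R. Munos, and C. Szepesv\'ari. Exploration--exploitation tradeoff using variance estimates in multi-armed bandits. \emph{Theoretical Computer Science}, 410(19):1876--1902, 2009.

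\bibitem{bk} A. N. Burnetas and M. N. Katehakis. Optimal adaptive policies for sequential allocation problems. \emph{Advances in Applied Mathematics}, 17(2):122--142, 1996.

\bibitem{chen} X. J. Chen and Y. Tong. Gaussian process bandit optimization with machine learning predictions and application to hypothesis generation. arXiv:2601.22315, 2026.

\bibitem{cowan} W. Cowan, J. Honda, and M. N. Katehakis. Normal bandits of unknown means and variances. \emph{Journal of Machine Learning Research}, 18(154):1--28, 2018.

\bibitem{huang} W. Huang, Q. Feng, R. Zhu, and C. Hua. Gaussian process bandits with paired auxiliary observations. arXiv:2610.24737, 2026.

\bibitem{ji} W. Ji, Y. Pan, R. Zhu, and L. Lei. Multi-armed bandits with machine learning-generated surrogate rewards. arXiv:2506.16658, 2025. Numbering follows the version that includes the lower bound and the batched extension.

\bibitem{krishnamurthy} V. Krishnamurthy. Why most optimism bandit algorithms have the same regret analysis: a simple unifying theorem. arXiv:2512.18409, 2025.

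\bibitem{ls} T. Lattimore and C. Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem{nelson} B. L. Nelson. Control variate remedies. \emph{Operations Research}, 38(6):974--992, 1990.

\bibitem{salomon} A. Salomon and J.-Y. Audibert. Robustness of anytime bandit policies. arXiv:1107.4506, 2011.

\bibitem{verma} A. Verma and M. K. Hanawal. Stochastic multi-armed bandits with control variates. arXiv:2105.03962, 2021.

\bibitem{verma2} A. Verma, M. K. Hanawal, and A. Rajkumar. Stochastic multi-armed bandits with limited control variates. arXiv:2603.02100, 2026.

\end{thebibliography}

\appendix

\section{Proof}

\subsection{Analysis of the index}

We begin with three standard tail estimates.

\begin{lemma}\label{lem:basic}
Let $d\ge1$, $y\ge0$, $\alpha\in(0,1/2)$ and $q=q_d(\alpha)$.
\begin{enumerate}
\item[(a)] $\P(G+qW_{d'}<-y)\le\alpha e^{-y^2/2}$ for $d'\in\{d,d+1\}$.
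\item[(b)] $\P(|G|>yW_d)\le(1+y^2/d)^{-d/2}$. In particular, $q^2\le d\big((2\alpha)^{-2/d}-1\big)$.
\item[(c)] $\P(W_d>1+y)\le e^{-dy^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\ge0$, integrating $e^{-(z+y)^2/2}\le e^{-y^2/2}e^{-z^2/2}$ over $z\ge x$ gives
\begin{equation}\label{eq:shift}
\Phi(-x-y)\le e^{-y^2/2}\,\Phi(-x).
\end{equation}

(a) By \eqref{eq:shift}, the probability is at most $e^{-y^2/2}\,\E\Phi(-qW_{d'})$. The expectation equals $\alpha$ for $d'=d$. It is no larger for $d'=d+1$, by Jensen's inequality: the function $v\mapsto\Phi(-q\sqrt v)$ is convex, and a mean of $d+1$ squared normals is the average of its leave-one-out means.

(b) By \eqref{eq:shift} with $x=0$, the probability is at most $\E e^{-y^2W_d^2/2}=(1+y^2/d)^{-d/2}$. At $y=q$ the probability equals $2\alpha$, which gives the bound on $q$.

(c) With $b=(1+y)^2$, Markov's inequality applied to $\exp((1-1/b)dW_d^2/2)$ bounds the probability by $(be^{1-b})^{d/2}$. Finally, $\log b+1-b=2\log(1+y)-2y-y^2\le-y^2$.
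\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
We drop the subscript $k$. The left side of \eqref{eq:rep} is unchanged if we standardize the rewards, or apply one invertible affine map to all the surrogates. We may therefore assume that $\mu=\tilde\mu=0$, $\sigma=\tilde\sigma=1$ and $\rho\ge0$. The vectors $R,\hat R\in\mathbb R^n$ of online observations then satisfy $R=\rho\hat R+\eta\xi$, where $\xi\sim\N(0,I_n)$ is independent of all the surrogates.

Put $x=\hat R-\E_n[\hat R]\mathbf 1$ and $a=\mathbf 1/n-D_nx/\|x\|^2$, and let $\Pi$ project onto the orthogonal complement of $\mathbf 1$ and $x$. The definitions give
\[
\hat\mu^\mla_n=\langle a,R\rangle,\qquad
\langle a,\hat R\rangle=\E^\all_n[\hat R],\qquad
\|a\|^2=\frac Zn,\qquad
\sqrt{n-2}\,\hat\sigma_{\epsilon,n}=\|\Pi R\|=\eta\|\Pi\xi\|.
\]
Hence \eqref{eq:rep} holds with
\[
G_1=\sqrt{n+N}\,\E^\all_n[\hat R],\qquad V_1=\hat\sigma_{R,n},\qquad
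G_2=\frac{\langle a,\xi\rangle}{\|a\|},\qquad V_2=\frac{\|\Pi\xi\|}{\sqrt{n-2}}.
\]
The standard normal $G_1$ has the same covariance with every $R_s$. It is thus independent of the centered rewards, and $(G_1,V_1)$ has the law of $(G,W_{n-1})$. Given the surrogates, $a$ and $\Pi$ are fixed, $\Pi a=0$, and $\Pi$ has rank $n-2$. So $(G_2,V_2)$ has conditional law that of $(G,W_{n-2})$, and in particular it is independent of $Z$.

Similarly, $D_n$ has the same covariance with every $\hat R_s$, $s\le n$, so it is independent of $x$. Now $\sqrt nD_n\sim\N(0,N/(n+N))$ and $\|x\|^2\sim\chi^2_{n-1}$. Therefore
\[
\P(Z>z)\le\P\big(G^2>(z-1)(n-1)W_{n-1}^2\big)\le z^{-(n-1)/2}
\]
by Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
(a) Let $u=h/(2\sigma_k)$. If $U_{k,n}(t)<\mu_k-h$, then one of the two summands in \eqref{eq:rep} is below $-u$. Since $qV_1\ge0$ and $|\rho_k|,\eta_k\le1$, this implies
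\[
G_1+qV_1<-u\sqrt n\qquad\text{or}\qquad G_2+qV_2<-u\sqrt{n/Z}.
\]
By Lemma~\ref{lem:basic}(a), these events have probabilities at most $\alpha_te^{-nu^2/2}$ and $\alpha_t\E e^{-nu^2/(2Z)}$. By \eqref{eq:Z}, every $Z_{k,n}$ with $n\ge4$ is stochastically dominated by a variable $Y$ with $\P(Y>z)=z^{-3/2}$ for $z\ge1$, and $\E Y=3$. A union bound over $n$, with $\sum_{n\ge1}e^{-nb}\le1/b$, bounds the probability in (a) by
\[
\alpha_t\sum_{n\ge4}\Big(e^{-nu^2/2}+\E e^{-nu^2/(2Y)}\Big)\le\frac{2\alpha_t}{u^2}(1+\E Y)=\frac{32\sigma_k^2}{h^2}\,\alpha_t.
\]

(b) Suppose that $\max(G_1,G_2)\le\epsilon\sqrt n$ and that each of $V_1$, $V_2$, $\sqrt Z$ is at most $1+\epsilon$. Then \eqref{eq:rep} gives
\[
U_{k,n}(t)-\mu_k\le\epsilon(2+\epsilon)\sigma_k+(1+\epsilon)^2w\le w+3\epsilon(\sigma_k+w).
\]
Each of the four conditions fails with probability at most $e^{-(n-2)\epsilon^2/2}$. This follows from \eqref{eq:shift} with $x=0$ for the first, from Lemma~\ref{lem:basic}(c) for $V_1$ and $V_2$, and from \eqref{eq:Z} and $\log(1+\epsilon)\ge\epsilon^2/2$ for $Z$.
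\end{proof}

\subsection{Proof of the regret bound}

\begin{proof}[Proof of Lemma~\ref{lem:pull}]
Let $t$ be the round of the $(n+1)$-st pull of arm $k$. It comes after the initialization, and $n<t\le T$. By the sampling rule and the monotonicity of the indices in time,
\[
U_{k,n}(T)\ge U_{k,n}(t)\ge U_{k^\star,n_{k^\star,t}}(t)\ge\inf_{i\ge4}U_{k^\star,i}(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\ne k^\star$, and drop the subscript from its parameters. Constants $c,C>0$ depend only on $\Delta/\sigma$ and $\Delta/\sigma_{k^\star}$, and may change from line to line. Set
\[
\kappa=\eta+\sqrt\delta\le2,\qquad
g=\log\Big(1+\frac{\Delta^2}{\sigma^2\kappa^2}\Big),\qquad
L=\log\frac1{2\alpha_T}=\log T+\tfrac12\log\log T,
\]
and let $m=\lceil2L/g\rceil$. With $g_b=\log(1+\Delta^2/(b\sigma^2))$ we have $g\ge g_4>g_{24}$. Thus $m\le C\log T$ and $m\le2\log T/g+C\sqrt{\log T}$. By \eqref{eq:regret}, it suffices to prove
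\begin{equation}\label{eq:goal}
\E[n_{k,T+1}]\le m+C\sqrt m+\,C\sqrt{\log T}.
\end{equation}
Condition \eqref{eq:N} gives
\[
\frac m{\delta N}\le\frac{(2L/g_4+1)\,g_{24}}{2\log T}\;\longrightarrow\;\frac{g_{24}}{g_4}<1\qquad(T\to\infty).
\]
So there are $\theta\in(0,1)$ and $T_0$, depending only on $\Delta/\sigma$, such that $\sqrt{m/N}\le(1-\theta)\sqrt\delta$ whenever $T\ge T_0$. For $T<T_0$, \eqref{eq:goal} is trivial because $n_{k,T+1}\le T$. We assume $T\ge T_0$ from now on.

\medskip\noindent\textbf{Step 1: the width after $m$ pulls.}
Let $j\ge\sqrt m$ be an integer, and put $d=m+j$ and $n=d+2\ge4$. By Lemma~\ref{lem:basic}(b) and the convexity of the exponential,
\[
q_d(\alpha_T)^2\le d\big(e^{2L/d}-1\big)\le d\big(e^{gm/d}-1\big)\le m(e^g-1)=\frac{m\Delta^2}{\sigma^2\kappa^2}.
\]
Both $1-\theta$ and $\sqrt{m/d}=\sqrt{1-j/d}$ are at most $1-\theta j/(2d)$. Hence the width $w$ in Proposition~\ref{prop:tails}(b), at $t=T$, satisfies
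\[
w\le\frac\Delta\kappa\left(\sqrt{\frac mN}+\eta\sqrt{\frac md}\right)\le\Delta\Big(1-\frac{\theta j}{2d}\Big)=\Delta-2h,
\qquad\text{where }h=\frac{\theta\Delta j}{4d}.
\]

\noindent\textbf{Step 2: the tail of the number of pulls.}
By Lemma~\ref{lem:pull},
\[
\P(n_{k,T+1}>n)\le\P\big(U_{k,n}(T)\ge\mu^\star-h\big)+\P\Big(\inf_{i\ge4}U_{k^\star,i}(n)<\mu^\star-h\Big).
\]
For the first term, use Proposition~\ref{prop:tails}(b) with $\epsilon=h/(3(\sigma+\Delta))\le1$. Step 1 shows that $\mu+w+3\epsilon(\sigma+w)<\mu^\star-h$, so this term is at most $4e^{-d\epsilon^2/2}=4e^{-cj^2/d}$. For the second term, use Proposition~\ref{prop:tails}(a) with $t=n$. Since $e^{-y}\le y^{-2}$ for $y>0$, we obtain
\[
\P(n_{k,T+1}>n)\le C\,\frac{d^2}{j^2}\Big(\frac1{j^2}+\alpha_n\Big)\le C\Big(\frac m{j^2}+\alpha_n\Big).
\]
The last inequality holds because $d^2/j^2\le2+2m^2/j^2$, while $1/j^2$ and $\alpha_n$ are both at most $1/m$.

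\medskip\noindent\textbf{Step 3: summation.}
Write $\E[n_{k,T+1}]=\sum_{n=0}^{T-1}\P(n_{k,T+1}>n)$. Bound the terms with $n<m+2+\sqrt m$ by one, and the others by Step 2. This gives
\[
\E[n_{k,T+1}]\le m+3+\sqrt m+Cm\sum_{j\ge\sqrt m}\frac1{j^2}+C\sum_{n=4}^T\alpha_n.
\]
The first sum is at most $2/\sqrt m$, and the second is at most $\int_1^Tdt/(2t\sqrt{\log t})=\sqrt{\log T}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $\delta_k$ to give equality in \eqref{eq:N}. Then $\delta_k=O(\log T/N_k)$, so $\delta_k<1$ for large $T$. The function $\kappa\mapsto1/\log(1+\Delta_k^2/(\sigma_k^2\kappa^2))$ is continuously differentiable on $[\eta_k,2]$. Replacing $\eta_k+\sqrt{\delta_k}$ by $\eta_k$ in \eqref{eq:main} therefore changes the bound by $O(\sqrt{\delta_k}\log T)=O((\log T)^{3/2}/\sqrt{N_k})$.
\end{proof}

\end{document}
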